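\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{qst*}{Question}
\newtheorem*{Claim*}{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\nsop}{\mathrm{NSOP}_1}
\newcommand{\tptwo}{\mathrm{TP}_2}
\newcommand{\feq}{T^*_{\mathrm{feq}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ind}{\downarrow}

\begin{document}
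\title{A rosy $\mathrm{NSOP}_1$ theory which is not simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rosy $\nsop$ theory need not be simple.
The example is a convex analogue of the generic family of equivalence relations, made first order by giving each element infinitely many coordinates.
\end{abstract}

\maketitle

\section*{Introduction}
Let $T$ be a complete theory.
There are two standard ways to weaken simplicity while keeping a symmetric notion of independence.
The theory $T$ is {\bf rosy} if thorn-forking has local character in $T^\eq$ \cite{Onshuus, Adler}, and it is $\nsop$ exactly when Kim-independence over models is symmetric \cite{KR}.
Simple theories have both properties.
The two generalizations keep complementary parts of the theory of forking.
Thorn-independence is base monotone but may fail the independence theorem, while Kim-independence satisfies the independence theorem but may fail base monotonicity.
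This leads to the following problem, for which see \cite{Kim} and the introduction to \cite{FM}.

\begin{qst*}
Is every rosy $\nsop$ theory simple?
\end{qst*}

Miguel-G\'omez showed that the stable Kim-forking conjecture would give a positive answer, see \cite{FM}.
Freitag and Mutchnik \cite{FM} refuted the stable forking conjecture, but their example is simple and so leaves the question open.
We answer it in the negative.

\begin{theorem*}
There is a complete theory $T$, in a countable language of unary functions and ternary relations, with the following properties.
\begin{enumerate}[leftmargin=*]
\item $T$ eliminates quantifiers and weakly eliminates imaginaries.
\item The lattice of algebraically closed sets in $T^\eq$ is distributive. Hence $T$ is rosy.
\item $T$ is $\nsop$.
\item $T$ has $\tptwo$. Hence $T$ is not simple.
\end{enumerate}
\end{theorem*}

These are proven in Propositions~\ref{prop:qe} and \ref{prop:wei}, Corollary~\ref{cor:rosy}, and Propositions~\ref{prop:nsop} and \ref{prop:tp2}.
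The arity is optimal, as Kaplan, Ramsey, and Simon showed that binary $\mathrm{NSOP}_3$ theories are simple \cite{KRS}.
Our theory is not superrosy, and we do not know if superrosy $\nsop$ theories are simple.

\medskip
We now describe the example.
The theory $\feq$ of a generic parametrized family $(E_p)$ of equivalence relations has $\tptwo$ and is $\nsop$ \cite[\S 6]{CR}.
It is not rosy, because of the imaginaries $x/E_p$.
An equivalence relation is the same thing as a $\{0,1\}$-valued positive semidefinite matrix with ones on the diagonal.
We allow real entries, so that each parameter $p$ attaches a unit vector $v_p(x)$ to each element $x$.
The proofs of $\tptwo$ and $\nsop$ survive this change.
However, the ways of amalgamating two structures now form a convex set, and connectedness of this set destroys the unwanted imaginaries.

\medskip
It remains to make the example first order, and here we use the idea behind Walsberg's theory $D^{\aleph_0}(S)$ of infinite-dimensional space over a model of $S$ \cite{Walsberg}.
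A point of this space has infinitely many coordinates, a formula sees finitely many of them, and the rest can be chosen at will \cite[Prop.~2.1]{Walsberg}.
We record inner products approximately by countably many relations.
The existence of a point $z$ with prescribed approximate inner products with $x_1, \ldots, x_m$ is then a closed condition on the $x_j$, and quantifier elimination requires it to be open as well.
So we give each element $\aleph_0$ coordinates and allow slightly larger errors between an element and its coordinates.
The extra error tends to zero with the index of the coordinate.
Placing the $x_j$ in coordinates of $z$ which the formula does not see gives enough room to perturb them.
The resulting theory is in fact trace equivalent to $\aleph_0$-dimensional space over the generic ternary relation, see Proposition~\ref{prop:trace}.

\medskip
Several ingredients have precedents.
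Parametrization as a source of $\nsop$ theories is studied in \cite{CR}.
In continuous logic, expansions of Hilbert space which are $\nsop$ and have $\tptwo$ appear in \cite{BHV}.
The closest first order construction known to us is \cite{EHI}, where a simple one-based theory that does not eliminate bounded hyperimaginaries is obtained as the model completion of a universal theory.
Our vectors $v_p(x)$ are likewise hyperimaginaries of a model completion.
We claim no priority for that general strategy, but we use no result of \cite{EHI}.

\section{Conventions and background}

\subsection{Conventions}
The set $\N$ contains $0$.
Hilbert spaces are real, $u \cdot v$ is the inner product, and $\|f\|$ is the supremum norm of a real-valued function $f$.
We write $Yz$ for $Y \cup \{z\}$.
Our language has no constants, and it is convenient to count the empty set as a structure, although models of theories are nonempty.
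The substructure generated by $X$ is $\gen{X}$.
We write $\M$ for a monster model, and its subsets are small unless we say otherwise.

\medskip
An atomic formula is {\bf unnested} if it has one of the forms $x = y$, $f(x) = y$, or $R(x, y, z)$, where $x, y, z$ are variables.
In our language every existential formula is equivalent to one whose atomic subformulas are unnested, and we always take existential formulas in this form.

\subsection{Background}
A theory {\bf weakly eliminates imaginaries} if every $e \in \M^\eq$ lies in $\dcl^\eq(\acl^\eq(e) \cap \M)$.
We need only the following about rosiness.

\begin{fact}\label{fact:rosy}
Suppose that the lattice of algebraically closed subsets of $\M^\eq$ is modular.
Then $\Th(\M)$ is rosy, and $A$ is thorn-independent from $B$ over $C$ if and only if $\acl^\eq(AC) \cap \acl^\eq(BC) = \acl^\eq(C)$.
\end{fact}

Fact~\ref{fact:rosy} is due to Adler \cite[Prop.~1.5 and Thm.~4.3]{Adler}.
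Modularity makes the given relation a strict independence relation, and thorn-independence is the weakest such relation whenever one exists.

\begin{fact}\label{fact:nsop}
Suppose that there is an automorphism-invariant relation $a \ind_M b$, between tuples $a, b$ and models $M \prec \M$, with the following properties.
\begin{enumerate}[leftmargin=*]
\item We always have $a \ind_M M$. If $a \ind_M b$ then $b \ind_M a$. If $aa' \ind_M bb'$ then $a \ind_M b$.
\item If $a \ind_M b$ fails then there is $\varphi(x) \in \tp(a/Mb)$ such that $a' \ind_M b$ fails for every $a'$ satisfying $\varphi$.
\item If $a \ind_M b$, $c_0 \ind_M a$, $c_1 \ind_M b$, and $c_0 \equiv_M c_1$, then there is $c$ with $c \equiv_{Ma} c_0$, $c \equiv_{Mb} c_1$, and $c \ind_M ab$.
\end{enumerate}
Then $\Th(\M)$ is $\nsop$.
\end{fact}

Fact~\ref{fact:nsop} is the criterion of Chernikov and Ramsey \cite[Prop.~5.8]{CR}, see also \cite[Thm.~9.1]{KR}.

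\medskip
A theory has $\tptwo$ if there are a formula $\varphi(x; y)$ and tuples $(b_{ij})_{i, j \in \N}$ such that $\{\varphi(x; b_{ij}) : j \in \N\}$ is $2$-inconsistent for each $i$ and $\{\varphi(x; b_{i f(i)}) : i \in \N\}$ is consistent for each $f \colon \N \to \N$.
Such a formula has the tree property, so the theory is not simple.

\begin{fact}\label{fact:neumann}
Suppose that $X, Y \subseteq \M$, $E \subseteq \M^\eq$, and $X \cap \acl^\eq(E) = \varnothing$.
Then some automorphism $g$ fixing $E$ pointwise satisfies $g(X) \cap Y = \varnothing$.
\end{fact}

For finite $X$ and $Y$ this is Neumann's separation lemma \cite[\S 4.2]{Hodges}.
The general case follows by compactness.

\section{Kernels}
A {\bf Gram matrix} on a set $A$ is a symmetric positive semidefinite function $A^2 \to \R$ which equals $1$ on the diagonal.
Equivalently, it has the form $(a, b) \mapsto v(a) \cdot v(b)$ for a map $v$ from $A$ to the unit sphere of a Hilbert space.
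The matrix determines $v$ up to an isometry of the closed span of $v(A)$.
A {\bf kernel} on $A$ is a function $\tau \colon A^3 \to [-1, 1]$ such that $\tau_p := \tau(p, \cdot, \cdot)$ is a Gram matrix for every $p \in A$.
Kernels are closed under convex combinations, pointwise limits, and pullback along arbitrary maps of sets.

\begin{lemma}\label{lem:amalg}
Gram matrices on sets $A$ and $B$ which agree on $A \cap B$ have a common extension to a Gram matrix on $A \cup B$.
The same holds for kernels.
\end{lemma}

\begin{proof}
Let $H$ be the closed span of the vectors attached to $A \cap B$.
Realize the two matrices in orthogonal sums $H \oplus U$ and $H \oplus V$, and embed both in $H \oplus U \oplus V$.
For kernels, do this for each parameter $p \in A \cap B$.
If $p$ lies in only one of $A, B$ then $\tau_p$ is prescribed only on that set, and we attach arbitrary unit vectors to the remaining points.
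\end{proof}

\begin{lemma}\label{lem:cont}
For all $n \in \N$ and $\eta > 0$ there is $\delta > 0$ with the following property.
Suppose that $|Y| \le n$, $z \notin Y$, $\sigma$ is a kernel on $Yz$, and $\rho$ is a kernel on $Y$ with $\|\rho - \sigma|_{Y^3}\| \le \delta$.
Then $\rho$ extends to a kernel $\sigma'$ on $Yz$ with $\|\sigma' - \sigma\| \le \eta$.
\end{lemma}

\begin{proof}
Set $\sigma'_z = \sigma_z$.
Fix $p \in Y$ and let $G$ be the restriction of $\sigma_p$ to $Y^2$.
The columns of $G^{1/2}$ are unit vectors in $\R^Y$ realizing $G$.
Together with a suitable unit vector $v \in \R^Y \oplus \R$ they realize $\sigma_p$.
Let $\sigma'_p$ be the Gram matrix of the columns of $\rho_p^{1/2}$ together with the same $v$.
The square root is uniformly continuous on the compact set of Gram matrices of any fixed finite size, so every sufficiently small $\delta$ works.
\end{proof}

\section{The theory $T$}
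We first fix some constants.
Let $\eta_0 = 1/4$ and $\eta_{n + 1} = 4^{-n}\eta_n/2$.
Then
\begin{equation}\label{eq:eta}
2\eta_{n + 1} = 4^{-n}\eta_n \le \eta_n \quad\text{and}\quad 2\eta_n \le 2^{-n - 1} \quad\text{for all $n$.}
\end{equation}
Choose $d_n \in \N$ so that $\delta = 2^{2 - d_n}$ satisfies Lemma~\ref{lem:cont} for $n$ and $\eta_n$.
Let $F_k$ be the set of integer multiples of $2^{-k}$ in $[-1, 1]$.
For $s \in [-1, 1]$ let $[s]_k$ be the element of $F_k$ nearest to $s$, the smaller one in case of a tie.

\medskip
Let $L$ consist of unary functions $\pi_i$ for $i \ge 1$ and ternary relations $R_{k, q}$ for $k \in \N$ and $q \in F_k$.
We say that $x$ is a {\bf coordinate} of $z$, of {\bf index} $i$, if $\pi_i(z) = x$ and $x \ne z$.
If $\pi_i(z) = z$ we regard the $i$th coordinate of $z$ as vacant.
An $L$-structure $A$ is a {\bf frame} if the following hold.
\begin{enumerate}[leftmargin=*]
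\item For each $k$ and $t \in A^3$ there is exactly one $q \in F_k$ such that $R_{k, q}(t)$ holds. We call $q$ the $k$th {\bf digit} of $t$ and denote it by $r_k(t)$.
\item Each coordinate of an element has only one index.
\item There is no cycle $z_0, \ldots, z_m = z_0$ with $m \ge 1$ in which each $z_{j + 1}$ is a coordinate of $z_j$.
\end{enumerate}

An entry $z$ of a triple $t$ {\bf owns} $t$ if every entry distinct from $z$ is a coordinate of $z$.
By (3) there is at most one owner.
The {\bf level} $\ell(t)$ of an owned triple is the largest index of these coordinates, with $\ell(z, z, z) = 0$.
If $t$ has no owner then $\ell(t) = \infty$.
Given a kernel $\sigma$ on a subset of a frame and a triple $t$ from that subset, the {\bf margin} of $\sigma$ at $(k, t)$ is
\[
2^{-k} + 2^{-k - \ell(t)} - |r_k(t) - \sigma(t)|,
\]
where $2^{-\infty} = 0$.
The margin is a concave and $1$-Lipschitz function of $\sigma$.
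We say that $r_k(t)$ is {\bf rounded from} $\sigma$ if $r_k(t) = [\sigma(t)]_k$.
In this case the margin is at least $2^{-k - 1}$, whatever the level.

\medskip
A {\bf test} is a triple $(z, Y, n)$, where $z$ is an element of the frame, $n \in \N$, and $Y$ is a possibly empty set of coordinates of $z$ of index at most $n$.
The {\bf score} of a kernel on $Yz$ in this test is the least of its margins at $(k, t)$ for $k \le n$ and $t \in (Yz)^3 \setminus Y^3$.
The test is {\bf passed} if there is a kernel $\sigma$ on $Yz$ of score at least $2\eta_n$ such that
\[
|\sigma(t) - r_{d_n}(t)| \le 2^{1 - d_n} \quad\text{for all $t \in Y^3$.}
\]
For fixed $n$ the outcome depends only on finitely much data: the indices of the elements of $Y$, the digits $r_0, \ldots, r_n$ on $(Yz)^3 \setminus Y^3$, and the digit $r_{d_n}$ on $Y^3$.

\begin{lemma}\label{lem:test}
Let $(z, Y, n)$ be a test and let $\rho$ be a kernel on $Y$ such that $|\rho - r_{d_n}| \le 2^{1 - d_n}$ on $Y^3$.
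\begin{enumerate}[leftmargin=*]
\item If $\rho$ extends to a kernel on $Yz$ of score at least $2\eta_n$ then the test is passed.
\item If the test is passed then $\rho$ extends to a kernel on $Yz$ of score at least $\eta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition gives (1).
If $\sigma$ witnesses that the test is passed then $\|\rho - \sigma|_{Y^3}\| \le 2^{2 - d_n}$.
As $|Y| \le n$, the choice of $d_n$ gives an extension of $\rho$ within $\eta_n$ of $\sigma$.
This proves (2).
\end{proof}

\begin{definition}\label{def:adm}
A frame $A$ is {\bf admissible} if every test in $A$ is passed and there is a kernel $\tau$ on $A$ all of whose margins are nonnegative.
\end{definition}

In this situation we have
\begin{equation}\label{eq:approx}
\|\tau - r_k\| \le 2^{1 - k} \quad\text{for all $k$.}
\end{equation}
So $\tau$ is unique, and we call it {\bf the kernel of $A$}.

\begin{lemma}\label{lem:basic}
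\leavevmode
\begin{enumerate}[leftmargin=*]
\item The nonempty admissible frames are the models of a universal theory $T_0$.
\item Let $A$ be an admissible substructure of a frame $B$, and let $\sigma$ be a kernel on $B$ extending the kernel of $A$.
If all digits on $B^3 \setminus A^3$ are rounded from $\sigma$ then $B$ is admissible.
\item Let $C$ be any subset of an admissible frame.
Restrict the structure to $C$, redefining $\pi_i(z)$ to be $z$ whenever $\pi_i(z) \notin C$.
The result is admissible.
\item Let $(D_j)_{j \in J}$ be admissible frames, any two of which intersect in a common substructure.
Let $\sigma$ be a kernel on $D = \bigcup_j D_j$ extending the kernel of each $D_j$.
Then there is an admissible frame on $D$ with kernel $\sigma$ which extends each $D_j$.
\item Admissible frames have the disjoint amalgamation property, also over the empty frame.
\end{enumerate}
\end{lemma}

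\begin{proof}
(3): The triples from $C$ keep their levels and digits, and every test in $C$ is a test in the original frame with the same outcome.

\medskip
(1): By (3) the class is closed under substructures, so it is enough to show that it is closed under ultraproducts.
Frames form an elementary class.
For each $n$, passing all tests $(z, Y, n)$ is a quantifier-free condition on $z$.
Now take an ultraproduct of admissible frames and let $\tau$ be the ultralimit of their kernels, which is a kernel.
For finite $l$ the condition $\ell(t) = l$ is quantifier-free.
Hence the level of a triple in the ultraproduct is the ultralimit in $\N \cup \{\infty\}$ of the levels of its components.
So each margin of $\tau$ is an ultralimit of nonnegative numbers.

\medskip
(2): All margins of $\sigma$ are nonnegative.
A test $(z, Y, n)$ with $z \in A$ takes place inside $A$.
If $z \notin A$ then $\sigma$ has score at least $2^{-n - 1} \ge 2\eta_n$, and Lemma~\ref{lem:test}(1) applies.

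\medskip
(4): Take the union of the structures, and round from $\sigma$ all digits of triples which lie in no $D_j^3$.
Every $D_j$ is closed under the $\pi_i$, so any cycle or test lies within a single $D_j$.
Hence $D$ is a frame in which all tests are passed, and the margins of $\sigma$ are nonnegative.
Finally, (5) follows from (4) and Lemma~\ref{lem:amalg}.
\end{proof}

The next lemma is the key step.
It uses the coordinates that a formula does not see.

\begin{lemma}\label{lem:relink}
Let $B$ be admissible and suppose that $z \in B$ and $A = B \setminus \{z\}$ is a substructure.
Fix a finite $X \subseteq A$ and $K \in \N$.
Then there is an admissible frame $B^*$ on the same set as $B$, extending $A$, such that
\begin{enumerate}[leftmargin=*]
\item every element of $X$ is a coordinate of $z$ in $B^*$, and
\item $B$ and $B^*$ agree on $\pi_i(z)$ for $i \le K$, and on $r_k(t)$ for $k \le K$ and $t \in (Xz)^3$.
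\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1, \ldots, x_m$ be the elements of $X$ which are not coordinates of $z$.
Fix $n \ge K + m + 2$ which bounds the indices of the other elements of $X$.
Let $Y$ be the set of all coordinates of $z$ of index at most $n$, and let $\tau$ be the kernel of $B$.
By Lemmas~\ref{lem:test}(2) and \ref{lem:amalg} there is a kernel $\tau'$ on $B$ which agrees with $\tau$ on $A^3$ and has score at least $\eta_n$ in the test $(z, Y, n)$.
Set
\[
\sigma = (1 - 4^{-n})\tau + 4^{-n}\tau'.
\]
Then $\sigma$ is a kernel, it agrees with $\tau$ on $A^3$, and $\|\sigma - \tau\| \le 2 \cdot 4^{-n}$.

\medskip
We define $B^*$.
Keep $\pi_i(z)$ for $i \le n$, set $\pi_{n + j}(z) = x_j$ for $j = 1, \ldots, m$, and leave all later coordinates of $z$ vacant.
For a triple $t$ containing $z$, keep the digit $r_k(t)$ if either
\begin{enumerate}[(a)]
\item $k \le n$ and $t \in (Yz)^3$, or
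\item $k \le K$, $t \in (Xz)^3$, and $t$ contains some $x_j$.
\end{enumerate}
Round all other digits of triples containing $z$ from $\sigma$.
As $z$ is not a coordinate of any element, $B^*$ is a frame.
It satisfies (1) and (2).

\medskip
We compute the margins of $\sigma$ in $B^*$.
On $A^3$ they are those of $\tau$.
In case (a) the level of $t$ is unchanged, so by concavity the margin is at least $4^{-n}\eta_n = 2\eta_{n + 1}$.
In case (b) the triple $t$ has no owner in $B$, because $x_j$ is not a coordinate of $z$ and $z$ is not a coordinate of anything.
Hence $|r_k(t) - \tau(t)| \le 2^{-k}$.
In $B^*$ the level of $t$ is at most $n + m$, so the margin is at least
\[
2^{-K - n - m} - 2 \cdot 4^{-n} \ge 2 \cdot 4^{-n} \ge 2\eta_{n + 1}.
\]
At a rounded digit the margin is at least $2^{-k - 1}$.
So all margins are nonnegative.

\medskip
It remains to check the tests $(z, Y', n')$, as all other tests lie in $A$.
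If $n' \le n$ then the test has the same data as in $B$, so it is passed.
If $n' > n$ then by \eqref{eq:eta} the score of $\sigma$ is at least $\min(2\eta_{n + 1}, 2^{-n' - 1}) \ge 2\eta_{n'}$, and Lemma~\ref{lem:test}(1) applies.
\end{proof}

We next show that an element can be moved to any frame which contains a sufficiently good copy of its first few coordinates.

\begin{lemma}\label{lem:move}
Let $B$ be admissible, $z \in B$, $n \in \N$, and let $Y$ be the set of coordinates of $z$ of index at most $n$.
Let $A'$ be an admissible frame whose domain contains $Y$ but not $z$.
Suppose that $A'$ and $B$ have the same digits $r_{d_0}, \ldots, r_{d_n}$ on $Y^3$.
Then $A'$ has an admissible extension $B'$ with domain $A'z$ which agrees with $B$ on $\pi_i(z)$ for $i \le n$, and on $r_k(t)$ for $k \le n$ and $t \in (Yz)^3 \setminus Y^3$.
\end{lemma}

\begin{proof}
Let $\tau'$ be the kernel of $A'$.
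By \eqref{eq:approx} we may apply Lemma~\ref{lem:test}(2) to the test $(z, Y, n)$ of $B$ and the kernel $\rho = \tau'|_{Y^3}$.
Together with Lemma~\ref{lem:amalg} this extends $\tau'$ to a kernel $\sigma$ on $A'z$ of score at least $\eta_n$ in that test.
Define $B'$ by copying the required data from $B$, leaving the later coordinates of $z$ vacant, and rounding all remaining digits of triples containing $z$ from $\sigma$.
Then $B'$ is a frame and the margins of $\sigma$ are nonnegative.
A test $(z, Y', n')$ with $n' \le n$ has the same data as in $B$.
If $n' > n$ then $\sigma$ has score at least $\min(\eta_n, 2^{-n' - 1}) \ge 2\eta_{n'}$, and Lemma~\ref{lem:test}(1) applies.
All other tests lie in $A'$.
\end{proof}

\begin{proposition}\label{prop:qe}
The theory $T_0$ has a model completion $T$.
It is complete and eliminates quantifiers.
\end{proposition}

\begin{proof}
Let $x$ be a nonempty finite tuple of variables and let $\chi(x), \chi'(x)$ be existential formulas.
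Say that $\chi'$ {\bf forces} $\chi$ if, whenever $A$ is admissible and $A \models \chi'(a)$, some admissible extension of $A$ satisfies $\chi(a)$.
This relation is transitive.

\begin{Claim*}
If $B$ is admissible and $B \models \chi(a)$ then $a$ satisfies a quantifier-free formula which forces $\chi$.
\end{Claim*}

Fix witnesses for $\chi(a)$, and fix $K$ such that $\chi$ only involves $\pi_i$ and $R_{k, q}$ with $i, k \le K$.
Apply Lemma~\ref{lem:basic}(3) to the set consisting of $\gen{a}$, the witnesses, and their images under $\pi_1, \ldots, \pi_K$.
This preserves $\gen{a}$ and the truth of $\chi(a)$, so we may suppose that $B \setminus \gen{a}$ is finite.
We induct on its size, for all $\chi$ at once.
If it is empty then the witnesses are terms in $a$, and substituting these terms gives the desired formula.

\medskip
Otherwise, as there are no cycles, some $z \in B \setminus \gen{a}$ is not a coordinate of any element.
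Then $A = B \setminus \{z\}$ is a substructure.
Let $X$ consist of the entries of $a$ and the witnesses other than $z$.
By Lemma~\ref{lem:relink} we may suppose that every element of $X$ is a coordinate of $z$.
Indeed, passing to $B^*$ changes neither $A$ nor the unnested atomic formulas, in the symbols of $\chi$, which hold on $Xz$.
Fix $n \ge K$ bounding the indices of the elements of $X$, and let $Y \supseteq X$ be the set of coordinates of $z$ of index at most $n$.
Let $K' = \max(K, d_0, \ldots, d_n)$.
Let $\chi'(x)$ say that there is an injective copy of $Y$, with $x$ in place of $a$, which satisfies exactly the same unnested atomic formulas as $Y$ in the symbols $\pi_i, R_{k, q}$ with $i, k \le K'$.
Then $\chi'$ is existential, and it forces $\chi$ by Lemma~\ref{lem:move}.
As $A \models \chi'(a)$, induction gives a quantifier-free formula true of $a$ which forces $\chi'$.
The claim follows.

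\medskip
By the claim and compactness, each existential $\chi$ implies modulo $T_0$ a finite disjunction $\psi_\chi$ of quantifier-free formulas which force $\chi$.
Let $T$ be $T_0$ together with all sentences $\forall x\, (\chi \leftrightarrow \psi_\chi)$.
Then $T$ eliminates quantifiers.
Every existentially closed model of $T_0$ satisfies $T$, so every admissible frame embeds into a model of $T$.
Hence $T$ is the model completion of $T_0$.
It is complete as $T_0$ has the joint embedding property by Lemma~\ref{lem:basic}(5).
\end{proof}

From now on $\M$ is a monster model of $T$ and $\tau$ is its kernel.
We use the following consequences freely.
Isomorphisms between substructures of $\M$ are elementary, and any small admissible extension of a substructure $A$ embeds into $\M$ over $A$.
By disjoint amalgamation $\acl(X) = \gen{X}$.
As the function symbols are unary, $\gen{X \cup Y} = \gen{X} \cup \gen{Y}$.
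Finally, \eqref{eq:approx} shows that $\tau(t)$ is a continuous function of $\tp(t)$.

\section{Imaginaries}
We now use convexity to control imaginaries.
The reduction to disjoint conjugates at the start of the proof is standard.

\begin{proposition}\label{prop:wei}
The theory $T$ weakly eliminates imaginaries.
\end{proposition}

\begin{proof}
Let $e = f(a)$, where $a$ is a finite tuple from $\M$ and $f$ is a $\varnothing$-definable function in $\M^\eq$.
Set $A = \gen{a}$ and $C = \acl^\eq(e) \cap \M$, so $C$ is a substructure of $A$.
Let $D = A_1 \cup A_2$ be the set obtained by gluing two copies of $A$ along $C$, and let $a_1, a_2$ be the two copies of $a$.
Let $P$ be the space of complete types, in variables indexed by $D$, which say that the variables are distinct and that $A_1$ and $A_2$ both have the type of $A$.
This space is compact.
By quantifier elimination we may identify its points with the admissible frames on $D$ which extend both copies of $A$.
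Partition $P$ into the clopen set $P^+$ on which $f(a_1) = f(a_2)$ and its complement $P^-$.
Fact~\ref{fact:neumann} gives a conjugate of $A$ over $Ce$ which meets $A$ only in $C$.
Hence $P^+$ is nonempty.

\begin{Claim*}
A member of $P^+$ and a member of $P^-$ cannot have the same kernel.
\end{Claim*}

Suppose that $D^+ \in P^+$ and $D^- \in P^-$ both have kernel $\sigma$.
Let $D^*$ be the union of four copies $A_1, A'_1, A_2, A'_2$ of $A$ glued along $C$.
Let $h \colon D^* \to D$ be the map which identifies $A'_1$ with $A_1$ and $A'_2$ with $A_2$.
Then $h$ maps each of
\[
A'_1 \cup A_2, \qquad A_1 \cup A_2, \qquad A_1 \cup A'_2, \qquad A'_1 \cup A'_2
\]
bijectively onto $D$.
Pull back $D^+$ to the first three sets and $D^-$ to the fourth.
Any two of these frames intersect in a common substructure, namely $C$ or a copy of $A$.
The pullback of $\sigma$ along $h$ extends all four kernels.
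By Lemma~\ref{lem:basic}(4) the four frames extend to an admissible frame on $D^*$, which we embed into $\M$.
The first three give $f(a'_1) = f(a_2) = f(a_1) = f(a'_2)$ and the fourth gives $f(a'_1) \ne f(a'_2)$.
This contradiction proves the claim.

\medskip
Let $\Sigma$ be the set of kernels on $D$ which extend the kernels of $A_1$ and $A_2$, with the topology of pointwise convergence.
The map $P \to \Sigma$ taking a frame to its kernel is continuous, and it is surjective by Lemma~\ref{lem:basic}(4).
By the claim the images of $P^+$ and $P^-$ partition $\Sigma$ into two closed sets.
But $\Sigma$ is convex and hence connected.
So $P^-$ is empty.

\medskip
Finally, let $g$ be an automorphism of $\M$ fixing $C$ pointwise.
By disjoint amalgamation there is $b \equiv_C a$ such that $\gen{b}$ meets $A \cup g(A)$ only in $C$.
As $P^-$ is empty we have $e = f(a) = f(b) = f(g(a)) = g(e)$.
Hence $e \in \dcl^\eq(C)$.
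\end{proof}

\begin{corollary}\label{cor:rosy}
The lattice of algebraically closed subsets of $\M^\eq$ is distributive, and $T$ is rosy.
For $A, B, C \subseteq \M$, the set $A$ is thorn-independent from $B$ over $C$ if and only if $\gen{A} \cap \gen{B} \subseteq \gen{C}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:wei} the map $X \mapsto X \cap \M$ is an isomorphism from this lattice to the lattice of substructures of $\M$, with inverse $\acl^\eq$.
The operations of the latter lattice are union and intersection.
Apply Fact~\ref{fact:rosy}.
\end{proof}

By Lemma~\ref{lem:basic}(2) there is an element $z$ with infinitely many coordinates, none of which has coordinates of its own.
Adding these to the base one at a time gives an infinite thorn-forking chain for $z$.
So $T$ is not superrosy.

\section{Tree properties}
For each $p \in \M$ fix a map $v_p$ from $\M$ to a Hilbert space realizing $\tau_p$.
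Given $X \subseteq \M$ let $H_p(X)$ be the closed span of $v_p(X)$.

\begin{proposition}\label{prop:nsop}
The theory $T$ is $\nsop$.
\end{proposition}

\begin{proof}
Given a model $M$ and tuples $a, b$, set $A = \gen{Ma}$ and $B = \gen{Mb}$.
Declare $a \ind_M b$ when $A \cap B = M$ and, for every $p \in M$, the orthogonal complements of $H_p(M)$ in $H_p(A)$ and in $H_p(B)$ are orthogonal to each other.
This relation is invariant and clearly satisfies (1) of Fact~\ref{fact:nsop}.

\medskip
We check (2).
As $B \subseteq \dcl(Mb)$ we may use parameters from $B$.
If $A \cap B \ne M$ then $u(a) = c$ for some term $u$ and some $c \in B \setminus M$, and the formula $u(x) = c$ works.
Otherwise orthogonality fails for some $p \in M$.
Then there are $c \in B$ and a term $u$ such that $v_p(u(a)) \cdot w \ne 0$, where $w$ is the component of $v_p(c)$ orthogonal to $H_p(M)$.
The function $y \mapsto v_p(y) \cdot w$ is a uniform limit of linear combinations of the functions $y \mapsto \tau(p, y, c')$ with $c' \in Mc$.
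So it is a continuous function of $\tp(y/B)$.
Hence some formula in $\tp(a/B)$ implies $v_p(u(x)) \cdot w \ne 0$, and this formula works.

\medskip
We check (3).
Let $a, b, c_0, c_1$ be as there and set $C_j = \gen{Mc_j}$.
There is an isomorphism $C_0 \to C_1$ over $M$ taking $c_0$ to $c_1$.
Let $C$ be a further copy of this structure which meets $A \cup B$ only in $M$, and let $c$ be the corresponding tuple.
Give $A \cup B$ its structure from $\M$, give $A \cup C$ the structure of $A \cup C_0$, and give $B \cup C$ the structure of $B \cup C_1$.
These three admissible frames intersect pairwise in the common substructures $A$, $B$, and $C$.
We construct a kernel $\sigma$ on $A \cup B \cup C$ extending their kernels, one parameter $p$ at a time.

\medskip
Suppose $p \in M$ and set $H = H_p(M)$.
Realize the Gram matrices with parameter $p$ on $A$, $B$, $C$ in $H \oplus U_A$, $H \oplus U_B$, $H \oplus U_C$, respectively.
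Let $\sigma_p$ be the Gram matrix obtained in the orthogonal sum $H \oplus U_A \oplus U_B \oplus U_C$.
The three independence assumptions say that $\sigma_p$ extends the prescribed matrices on $A \cup B$, $A \cup C$, and $B \cup C$.
Now suppose $p \in A \setminus M$.
Then $\sigma_p$ is prescribed only on $A \cup B$ and on $A \cup C$, and these prescriptions agree on $A$.
Lemma~\ref{lem:amalg} gives a common extension.
The cases $p \in B \setminus M$ and $p \in C \setminus M$ are symmetric.

\medskip
Apply Lemma~\ref{lem:basic}(4) and embed the resulting frame into $\M$ over $A \cup B$.
By quantifier elimination $c \equiv_{Ma} c_0$ and $c \equiv_{Mb} c_1$.
Finally $c \ind_M ab$, as $C \cap (A \cup B) = M$ and $U_C$ is orthogonal to $U_A \oplus U_B$ for each $p \in M$.
\end{proof}

\begin{proposition}\label{prop:tp2}
The formula $\varphi(x; y, y') := R_{3, 1}(y, x, y')$ witnesses $\tptwo$ in $T$.
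\end{proposition}

\begin{proof}
Let $A$ consist of distinct elements $p_i$ and $b_j$ for $i, j \in \N$, with all coordinates vacant.
Take the kernel on $A$ all of whose Gram matrices are identity matrices, and round all digits from it.
By Lemma~\ref{lem:basic}(2) this is admissible, so we may suppose $A \subseteq \M$.
Consider the array of formulas $\varphi(x; p_i, b_j)$.

\medskip
By \eqref{eq:approx}, $\varphi(z; p_i, b_j)$ implies $v_{p_i}(z) \cdot v_{p_i}(b_j) \ge 3/4$.
For fixed $i$ the vectors $v_{p_i}(b_j)$ are orthonormal, and $2(3/4)^2 > 1$.
So each row is $2$-inconsistent by Bessel's inequality.

\medskip
Now fix $f \colon \N \to \N$ and adjoin to $A$ a new element $z$ with all coordinates vacant.
Extend the kernel by attaching the vector $v_{p_i}(b_{f(i)})$ to $z$ at the parameter $p_i$, making all other choices arbitrarily.
Round the new digits.
The result is admissible by Lemma~\ref{lem:basic}(2), and it satisfies $\varphi(z; p_i, b_{f(i)})$ for every $i$.
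It embeds into $\M$ over $A$, so each path is consistent.
\end{proof}

This completes the proof of the theorem.

\section{Comparison with infinite-dimensional space}
We finish by locating $T$ up to trace equivalence, in the terminology of \cite{Walsberg}.

\begin{fact}\label{fact:trace}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item A countable theory is locally trace definable in a theory $S$ exactly when it is trace definable in $D^{\aleph_0}(S)$.
\item Suppose that a structure $M$ trace defines a structure $O$ via an inclusion $O \subseteq M$.
Let $g_1, g_2, \ldots$ be definable functions $M \to M$ such that the image of $(g_1, \ldots, g_n)$ contains $O^n$ for every $n$.
Then $\Th(M)$ trace defines $D^{\aleph_0}(\Th(O))$.
\end{enumerate}
\end{fact}

These are special cases of \cite[Prop.~2.4 and Lemma~3.2]{Walsberg}.

\begin{proposition}\label{prop:trace}
Let $S$ be the theory of the generic ternary relation.
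Then $T$ is trace equivalent to $D^{\aleph_0}(S)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:qe} every formula is equivalent in $T$ to a boolean combination of formulas with at most three free variables.
Every ternary relation embeds into a model of $S$, so $S$ locally trace defines $T$.
By Fact~\ref{fact:trace}(1), $D^{\aleph_0}(S)$ trace defines $T$.

\medskip
Conversely let $(O; R)$ be the countable model of $S$.
Make $O$ a frame with all coordinates vacant, with $r_0$ the indicator function of $R$, and with $r_k$ constantly $1$ for $k \ge 1$.
The constant kernel $1$ has nonnegative margins and has score at least $2^{-n}$ in each test $(z, \varnothing, n)$.
So this frame is admissible and we may suppose $O \subseteq \M$.
As $S$ eliminates quantifiers, $\M$ trace defines $(O; R)$ via the inclusion.
Given $b_1, \ldots, b_n \in O$, Lemma~\ref{lem:basic}(2) lets us adjoin distinct elements $c, c_1, \ldots, c_n$ with $\pi_i(c) = c_i$ and $\pi_1(c_i) = b_i$.
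Hence Fact~\ref{fact:trace}(2) applies with $g_i = \pi_1 \circ \pi_i$.
\end{proof}

\end{document}
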